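\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\Logic}{\ensuremath{\mathrm{CMSO}[\lessgtr]}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\UU}{\mathcal{U}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\acc}{acc}
\DeclareMathOperator{\bit}{bit}
\DeclareMathOperator{\pen}{pen}
\DeclareMathOperator{\fp}{fp}
\DeclareMathOperator*{\opt}{opt}

\title{The Complexity of Approximating\\ Arbitrary Quantitative Second Order Queries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

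\begin{abstract}
Courcelle's theorem fails once formulas may compare the sizes of sets. Dreier, Ganian and Hamm recovered an approximate version of it for a fragment with one quantifier alternation. We determine the complexity of the entire logic, with arbitrary alternation and arbitrary comparisons, when sizes matter only up to an additive error $\eps n$.

We prove that all such queries can be approximated in polynomial time on graphs of bounded cliquewidth \emph{if and only if}, for every $c$, SAT instances of length $m$ can be solved in time $m^{\log^{(c)}m}$. Here $\log^{(c)}$ is the $c$-fold iterated logarithm. Unconditionally, we approximate every query with $q$ quantifier blocks in time $2^{n^{1/\log^{(q+2)}n}}$. Unless SAT can be solved in time $2^{m^{o(1)}}$, the number of logarithms in this bound must grow linearly with $q$.

The lower bound is a PCP theorem for monadic second order logic on trees. It holds for a fixed formula with a single comparison, even if the task is only to tell whether a set contains $1\%$ or $99\%$ of the vertices.
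\end{abstract}

\section{Introduction}

By Courcelle's theorem~\cite{Cou} and its extensions~\cite{ALS,CMR}, one can efficiently optimize a linear function over the solutions of any formula of counting monadic second order logic (CMSO) on graphs of bounded treewidth or cliquewidth. The formula itself cannot compare the sizes of sets. Adding such comparisons gives the logic \Logic, whose exact evaluation is NP-hard on trees.

Dreier, Ganian and Hamm~\cite{DGH} investigated how much of Courcelle's theorem can be recovered if the comparisons only need to hold approximately. They gave a fixed-parameter approximation scheme for a fragment in which the compared sets are bound by at most one quantifier alternation. They also showed that approximating the full logic with a multiplicative error is W[1]-hard on paths.

Their reduction, however, compares sets of size $o(n)$ that lie inside single gadgets. It says nothing about a more basic question: \emph{is there a Courcelle theorem for all of \Logic\ if we only care about sizes up to $\eps n$?} There is good reason to expect one. At any fixed accuracy, a formula distinguishes only boundedly many types of graphs, and approximate types compose under disjoint union. For CMSO, finiteness and composition are all that is needed. We answer the question by showing that it is equivalent to a statement only slightly weaker than $\mathrm{P}=\mathrm{NP}$.

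\subsection{Overview of Our Contribution}

\paragraph{Approximation Framework.}
We use the eager and conservative solutions of~\cite{DGH}, with an additive slack in place of a multiplicative one. A comparison may be off by an $\eps$-fraction of the total weight it refers to. All other parts of the formula must hold exactly. This is a weaker guarantee than that of~\cite{DGH}, which makes lower bounds stronger.

\paragraph{Min-Max Expressions.}
The following special case turns out to be as hard as the whole logic. Given an MSO formula $\psi$ and operators $\opt\nolimits_i\in\{\min,\max\}$, consider the \emph{min-max expression}
\begin{equation}\label{eq:minmax}
\val(G)=\opt_{X_1\subseteq V(G)}\!\!{}_1\ \cdots\opt_{X_r\subseteq V(G)}\!\!{}_r\ \
\frac{|\{v : G\models\psi(v,X_1,\dots,X_r)\}|}{|V(G)|}.
\end{equation}
A \emph{block} is a maximal run of equal operators. On graphs of bounded cliquewidth, expressions with one block can be evaluated exactly~\cite{CMR}, and expressions with two blocks can be approximated arbitrarily well~\cite{DGH}.

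\paragraph{An Exact Characterization.}
Our main result needs no complexity assumption.

\begin{theorem}[Main Result]\label{thm:equiv}
The following statements are equivalent.
\begin{enumerate}
\item For every \Logic-query, every $k$ and every $\eps>0$, additive $\eps$-approximate answers on graphs of cliquewidth at most $k$ can be computed in polynomial time, with an exponent independent of the query, $k$ and $\eps$.
\item For every min-max expression, some polynomial-time algorithm distinguishes colored trees of value at least $0.99$ from colored trees of value at most $0.01$.
\item For every $c\ge1$, SAT instances of length $m$ can be decided in time $O(m^{\log^{(c)}m})$.
\end{enumerate}
\end{theorem}

\paragraph{Tight Running Times.}
Since the third statement is presumably false, we next ask how much time is needed.

\begin{theorem}\label{thm:time}
For every \Logic-query with $q$ quantifier blocks, every $k$ and every $\eps>0$, additive $\eps$-approximate answers on $n$-vertex graphs of cliquewidth at most $k$ can be computed in time
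\[
O^*\bigl(2^{\,n^{1/\log^{(q+2)}n}}\bigr).
\]
Conversely, suppose that SAT cannot be decided in time $2^{m^{o(1)}}$. Then for every $c\ge1$ there is a sentence with $O(c)$ quantifier blocks and a single comparison that cannot be approximated on colored trees in time $O^*(2^{n^{1/\log^{(c)}n}})$ for any $\eps<1/2$.
\end{theorem}

Here $O^*$ hides factors polynomial in the input length. The two bounds differ only by a constant factor in the number of logarithms. Under the stated assumption, additive approximation thus yields an infinite hierarchy of problems that are neither NP-hard nor solvable in quasi-polynomial time.

\subsection{Proof Techniques and Technical Challenges}

\paragraph{Rounding Rarely.}
Rounding errors add up along a decomposition. Rounding on $D$ levels requires accuracy $\eps/D$, and the number of types at this accuracy is a tower of exponentials in $D$. We can therefore afford only about $\log^{(q+2)}n$ such levels. Between two of them we must solve a problem from the polynomial hierarchy on an instance of size $n^{O(1/D)}$. This gives the algorithm.

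\paragraph{The Obstacle to Hardness.}
The usual reductions compare identifiers stored in distant gadgets. This cannot work here, because at constant accuracy only a bounded amount of information passes through any edge of a tree. We must instead make a constant fraction of the tree take part in every test.

\paragraph{Shrinking a Referee.}
We view~\eqref{eq:minmax} as a game in which two players label a tree and a referee inspects one random branch. Initially the referee reads long strings and evaluates a circuit of size $B$, so hardness is immediate. We then reduce $B$ to $(\log B)^{O(1)}$, at the price of a constant number of blocks and without changing the value of the game. Long strings are spread over subtrees as low-degree polynomials, and their bits are read through an interactive proof whose coins are the turns of the branch.

The main difficulty is to iterate this step. The messages of the interactive proof must themselves be spread over the leaves, which allows a player to choose them after seeing future coins. Testing each round separately would lose a factor equal to the number of rounds. We show that a single stopping time tests all rounds at once with only a constant loss.

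After enough iterations, the referee is so small that we can write its entire truth table into the tree. This leaves a gap of inverse iterated-logarithmic size, which we amplify by stacking copies of the tree.

\paragraph{Article Structure.}
Sections~\ref{sec:prelim} and~\ref{sec:logic} contain the definitions. Section~\ref{sec:meta} states our two reductions, and Section~\ref{sec:impl} derives Theorems~\ref{thm:equiv} and~\ref{thm:time} from them. The algorithm is given in Section~\ref{sec:alg} and the lower bound in Sections~\ref{sec:games}--\ref{sec:hard}.

\subsection{Related Work}

The closest work is~\cite{DGH}, which builds on approximation schemes of Lampis~\cite{Lam} and on the approximate semantics of Dreier and Rossmanith~\cite{DR}. We take from this line of work both the notion of an answer and the idea of rounding along a balanced decomposition. Exact extensions of MSO by size constraints are surveyed in~\cite{KKMT}. Recently, Gima~\cite{Gim} found a tractable extension by optimality predicates, and showed that a slight generalization is hard for every level of the polynomial hierarchy on trees. That result concerns exact evaluation. Towers of exponentials in model checking go back to Frick and Grohe~\cite{FG}; see~\cite{LPSXZ} for fine-grained bounds, which also use types represented as nested sets.

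Our lower bound borrows several standard tools from probabilistic proof systems. These are low-degree encodings~\cite{BFLS}, a variant of the sum-check protocol~\cite{LFKN}, polynomial fingerprints, and the idea of shrinking a verifier recursively~\cite{AS}. Probabilistically checkable debates were introduced in~\cite{CFLS}. Their verifiers have random access to the debate, whereas ours ends up as a finite automaton on one branch. Detecting a small bias with finite memory by waiting for a long run of successes is also classical~\cite{Cov,Fre,BV}.

\section{Preliminaries}\label{sec:prelim}

Logarithms are binary, and $\log^{(c)}$ and $\exp^{(c)}$ are the $c$-fold iterates of $\log$ and $x\mapsto 2^x$. Bounds involving them refer to sufficiently large arguments. We write $[P]$ for the indicator of a statement $P$, and PH for the polynomial hierarchy $\bigcup_j\Sigma_j^p$.

Graphs carry a fixed number of vertex colors and of weight functions $w_i\colon V(G)\to\mathbb N$, given in binary. We use CMSO with quantification over vertices and vertex sets. By subdividing edges, our algorithm also covers edge set quantification on graphs of bounded treewidth.

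We need cliquewidth only through the following standard fact. It combines approximating cliquewidth~\cite{OS}, balancing the resulting expression~\cite{CV}, and composing CMSO types~\cite{CMR}.

\begin{fact}\label{fact:aut}
Fix $k$ and a finite set $\Theta$ of CMSO formulas with free set variables $\bar X$. There is a finite set $S$ of states such that, given an $n$-vertex graph $G$ of cliquewidth at most $k$, one can compute
\begin{itemize}
\item a rooted binary tree of height $O(\log n)$ whose leaves are the vertices of $G$,
\item maps $\delta_v\colon\{0,1\}^{|\bar X|}\to S$ for the leaves and $\delta_u\colon S\times S\to S$ for the inner nodes, and
\item a map from $S$ to the subsets of $\Theta$
\end{itemize}
with the following property. For every assignment of $\bar X$, the state computed bottom-up at the root is mapped to the set of formulas of $\Theta$ that hold in $G$. The running time is polynomial, with an exponent independent of $k$ and $\Theta$.
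\end{fact}

\begin{fact}[Frank and Tardos~\cite{FT}]\label{fact:ft}
Given $a\in\mathbb Z^r$, one can compute in polynomial time a vector $a'\in\mathbb Z^r$ with entries of $r^{O(1)}$ bits such that $a\cdot z$ and $a'\cdot z$ have the same sign for all $z\in\{-1,0,1\}^r$.
\end{fact}

\section{The Extended Logic}\label{sec:logic}

\paragraph{Comparisons Between Weights.}
A \emph{weight term} has the form $t=a+\sum_{i,j}a_{ij}w_i(X_j)$, with integer coefficients of either sign. The logic \Logic\ extends CMSO by atoms $t\ge0$, called \emph{comparisons}. Every strict or negated inequality between terms can be written in this form, so we assume that no comparison occurs under a negation. Treating vertices as singleton sets, we can write every formula as
\begin{equation}\label{eq:prenex}
\phi(\bar X_0)=Q_1\bar X_1\cdots Q_q\bar X_q\ \theta(\bar X_0,\dots,\bar X_q),\qquad Q_i\in\{\exists,\forall\}.
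\end{equation}
Here the $\bar X_i$ are tuples of set variables, and $\theta$ is a positive Boolean combination of comparisons and arbitrary CMSO formulas. We say that $\phi$ has $q$ \emph{quantifier blocks}. A \emph{query} $(\phi,\hat t)$ adds a weight term $\hat t(\bar X_0)$ to be maximized. Even when the query is fixed, its coefficients are part of the input.

\paragraph{Approximation.}
The \emph{norm} of $t$ on $G$ is $\|t\|=\sum_{i,j}|a_{ij}|\,w_i(V(G))$. For real $\lambda$, let $\phi[\lambda]$ arise from $\phi$ by replacing each comparison $t\ge0$ with $t\ge\lambda\|t\|$. Thus $\phi[\eps]$ tightens $\phi$ and $\phi[-\eps]$ loosens it.

\begin{definition}
An \emph{additive $\eps$-approximate answer} to $(\phi,\hat t)$ on $G$ has two parts.
\begin{itemize}
\item The \emph{conservative} part is a solution of $\phi$ that is at least as good under $\hat t$ as every solution of $\phi[\eps]$, or a correct report that $\phi[\eps]$ has no solution.
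\item The \emph{eager} part is a solution of $\phi[-\eps]$ that is at least as good under $\hat t$ as every solution of $\phi$, or a correct report that $\phi$ has no solution.
\end{itemize}
\end{definition}

Reading $\max$ as $\exists$ and $\min$ as $\forall$ turns a min-max expression into the sentence
\begin{equation}\label{eq:sentence}
\phi=Q_1X_1\cdots Q_rX_r\ \exists Z\,\exists Z'\ \bigl(Z=\{v:\psi\}\ \land\ Z'=V(G)\setminus Z\ \land\ |Z|-|Z'|\ge0\bigr).
\end{equation}
Its only term has norm $2|V(G)|$. Hence $G\models\phi[\lambda]$ if and only if $\val(G)\ge\frac12+\lambda$.

\section{Our Meta-Theorems}\label{sec:meta}

Our results follow from two reductions in opposite directions.

\begin{theorem}[Reduction to Short Instances]\label{thm:upper}
Fix a query with $q$ quantifier blocks, an integer $k$ and $\eps>0$. There is a language $L\in\mathrm{PH}$ such that additive $\eps$-approximate answers on $n$-vertex graphs of cliquewidth at most $k$ can be computed in polynomial time, using oracle calls to $L$ of length $n^{o(1/\log^{(q+2)}n)}$. The exponent of the running time is an absolute constant.
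\end{theorem}

\begin{theorem}[PCP Theorem for Trees]\label{thm:lower}
Let $j,c\ge1$ and $L\in\Sigma_j^p$. For each of the following statements, there is a min-max expression with $j+O(c)$ blocks for which it holds.
\begin{enumerate}
\item[(a)] For every fixed $\eta>0$, an input $I$ of length $m$ can be transformed in time $m^{o(\log^{(c)}m)}$ into a colored tree $T$ with $\val(T)\ge1-\eta$ if $I\in L$, and $\val(T)\le\eta$ otherwise.
\item[(b)] An input $I$ of length $m$ can be transformed in polynomial time into a colored tree $T$ and rationals $p,g>0$ with $\val(T)=p+g\cdot[I\in L]$ and $1/g=o(\log^{(c)}m)$.
\end{enumerate}
\end{theorem}

\section{Implications}\label{sec:impl}

\begin{proof}[Proof of Theorem~\ref{thm:equiv}]
The first statement implies the second by~\eqref{eq:sentence}. The second implies the third by Theorem~\ref{thm:lower}(a), applied to SAT.

Now assume the third statement. We show by induction on $j$ that it extends to all languages in $\Sigma_j^p$, the case $j=0$ being trivial. A language in $\Sigma_{j+1}^p$ has polynomial-length witnesses that are verified in $\Pi_j^p$. By induction, they can be verified deterministically in time $m^{O(\log^{(c+1)}m)}$. The Cook--Levin theorem gives a SAT instance of size $m^{O(\log^{(c+1)}m)}$, and we solve it in time
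\[
m^{O((\log^{(c+1)}m)^2)}\le m^{\log^{(c)}m}.
\]
In particular, the third statement holds for the language $L$ of Theorem~\ref{thm:upper}. An oracle call has length $\ell\le n^{1/\log^{(q+2)}n}$, so it can be answered in time $O(\ell^{\log^{(q+2)}\ell})=O(n)$. This gives the first statement.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:time}]
For the algorithm, answer each oracle call of length $\ell$ in Theorem~\ref{thm:upper} by brute force in time $2^{\ell^{O(1)}}$.

For the lower bound, apply Theorem~\ref{thm:lower}(a) to SAT with $\eta<\frac12-\eps$. An approximate answer to the sentence~\eqref{eq:sentence} then decides the instance. The tree has $n\le m^{o(\log^{(c)}m)}$ vertices, and therefore $n^{1/\log^{(c)}n}=m^{o(1)}$.
\end{proof}

The scheme of~\cite{DGH} is polynomial in $1/\eps$. For the full logic, $\mathrm P\ne\mathrm{NP}$ already excludes every fixed tower of exponentials.

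\begin{corollary}
Unless $\mathrm P=\mathrm{NP}$, for every $c$ there is a query that cannot be additively $\eps$-approximated on colored trees in time $\exp^{(c)}(1/\eps)\cdot n^{O(1)}$.
\end{corollary}
\begin{proof}
Apply Theorem~\ref{thm:lower}(b) to SAT, and replace the comparison in~\eqref{eq:sentence} by $|Z|\ge(p+g)n$. Accuracy $\eps=g/2$ decides the instance, and $\exp^{(c)}(1/\eps)\le m$.
\end{proof}

\part*{Proofs}

\section{The Approximation Algorithm}\label{sec:alg}

We prove Theorem~\ref{thm:upper}. Let $\phi$ have the form~\eqref{eq:prenex} with $d$ comparisons. Hidden constants may depend on $\phi$, $k$ and $\eps$, and we assume that $n$ is large.

Scale every term of nonzero norm to norm $1$. The vector of all term values is then a constant vector plus $\sum_v y(v)$, where $y(v)\in\mathbb Q^d$ is determined by $v$ and by which sets contain $v$. Since the norms are at most $1$, we can compute bounds $\mu(v)\ge\|y(v)\|_\infty$, valid for all assignments, that are positive multiples of $1/n$ and sum to at most $d+1$.

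Apply Fact~\ref{fact:aut} to the CMSO formulas in $\theta$. For a node $u$ of the resulting tree, let $V_u$ be the set of vertices below $u$, and let $\mu(u)=\sum_{v\in V_u}\mu(v)$.

\paragraph{Records.}
A \emph{$q$-record} is a pair in $S\times\mathbb Q^d$. For $i<q$, an \emph{$i$-record} is a finite nonempty set of $(i+1)$-records. An assignment of $\bar X_0,\dots,\bar X_q$ within $V_u$ has the $q$-record formed by its state at $u$ and by $\sum_{v\in V_u}y(v)$. An assignment of $\bar X_0,\dots,\bar X_i$ within $V_u$ has the $i$-record formed by the records of all its extensions to $\bar X_{i+1}$.

At an inner node $u$, define a product by $(s,y)\otimes(s',y')=(\delta_u(s,s'),y+y')$ for $q$-records, and by $A\otimes B=\{a\otimes b:a\in A,\,b\in B\}$ otherwise. Extensions are chosen independently below the two children of $u$. Hence the record of an assignment at $u$ is the product of its records at the children.

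The distance between $(s,y)$ and $(s',y')$ is $\|y-y'\|_\infty$ if $s=s'$, and infinite otherwise. We extend it to all records as the Hausdorff distance. Downward induction on $i$ gives, for $i$-records,
\begin{equation}\label{eq:lip}
\dist(A\otimes B,A'\otimes B')\le\dist(A,A')+\dist(B,B').
\end{equation}

We can evaluate $\phi[\lambda]$ on any $0$-record: each quantifier ranges over the elements of the current record, and $\theta$ is evaluated on the final pair. On the record of an assignment at the root, this gives the correct truth value. As comparisons occur only positively, the same induction shows
\begin{equation}\label{eq:robust}
A\models\phi[\lambda]\ \text{ and }\ \dist(A,A')\le\eps/2\quad\Longrightarrow\quad A'\models\phi[\lambda-\eps/2].
\end{equation}

\paragraph{Rounding.}
Let $D=\lceil\log^{(q+2)}n\rceil^2$, and let $h$ be the height of the tree divided by $D$, rounded up. The \emph{checkpoints} are the leaves and the nodes whose depth is divisible by $h$. Every branch has at most $D+2$ of them. The \emph{successors} of a checkpoint are the topmost checkpoints strictly below it. There are at most $2^h=n^{O(1/D)}$ successors.

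Put $\rho=1/\lceil2(d+1)(D+2)/\eps\rceil$. We define the \emph{rounded record} of an assignment of $\bar X_0$ at a checkpoint $u$ as follows. If $u$ is a leaf, start with the exact record. Otherwise, start with the product, taken along the tree, of the rounded records at the successors. Then round every coordinate towards zero to a multiple of $\rho\mu(u)$.

By~\eqref{eq:lip}, the exact and rounded records at the root have distance at most
\begin{equation}\label{eq:error}
\sum_{\text{checkpoints }u}\rho\mu(u)\le\rho(D+2)(d+1)\le\eps/2.
\end{equation}
All coordinates at $u$ have absolute value at most $\mu(u)$. So there are at most $|S|(2/\rho+1)^d=D^{O(1)}\le\log^{(q+1)}n$ possible rounded $q$-records at $u$. Consequently, there are at most $\log n$ possible rounded $0$-records, each described by $(\log n)^{O(1)}$ bits.

\paragraph{Table Computation.}
For every checkpoint $u$ and every attainable rounded record $A$, we store an assignment of $\bar X_0$ within $V_u$ that has rounded record $A$ and contributes as much as possible to $\hat t$. The rounded record at $u$ is determined by those at the successors, and contributions add up. It therefore suffices to choose one stored entry per successor, such that the rounded product is $A$ and the total contribution is maximal.

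By Fact~\ref{fact:ft}, we may replace the contributions by numbers of $(2^h\log n)^{O(1)}$ bits while making this choice. An oracle call consists of the part of the tree between $u$ and its successors, lists of records with these numbers, the value $\rho\mu(u)$, the record $A$ and a threshold. It asks whether some choice has rounded product $A$ and reaches the threshold. Binary search, followed by deleting list entries one at a time, finds an optimal choice. The calls have length
\[
(2^h\log n)^{O(1)}=n^{o(1/\log^{(q+2)}n)}.
\]

It remains to see that this language is in PH. For $q$-records, the statement ``the rounded product of $A_1,A_2,\dots$ is $A$'' is decidable in polynomial time. For $i$-records with $i<q$, it says two things: every tuple in $A_1\times A_2\times\cdots$ has some element of $A$ as its rounded product, and every element of $A$ is the rounded product of some tuple. Each level thus adds two quantifier blocks, and $q$ is fixed.

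\paragraph{Deriving the Answer.}
Among the entries at the root, return a best one whose record satisfies $\phi[\eps/2]$ as the conservative solution. Return a best one whose record satisfies $\phi[-\eps/2]$ as the eager solution. If no such entry exists, give the corresponding report. This is correct by~\eqref{eq:robust} and~\eqref{eq:error}. There are $O(n)$ checkpoints, and each needs $n^{o(1)}$ oracle calls, which proves Theorem~\ref{thm:upper}.\qed

\section{Branch Games}\label{sec:games}

\subsection{Definition}

We identify the nodes of the complete binary tree of height $N$ with bit strings of length at most $N$. Its leaves form the set $\Omega=\{0,1\}^N$, and probabilities refer to a uniform $\omega\in\Omega$. A \emph{cut} $\tau$ is a set of nodes that contains exactly one prefix $\tau(\omega)$ of each leaf $\omega$.

\begin{definition}
In a \emph{branch game} of height $N$, players Max and Min make a fixed sequence of moves. Each move has an \emph{owner}, who sees all earlier moves, and is of one of three kinds.
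\begin{itemize}
\item A \emph{cut move} with \emph{horizon} $\ell$ selects a cut whose nodes have length at most $\ell$.
\item A \emph{message} on an earlier cut $\tau$ selects a function $x\colon\Omega\to\{0,1\}^b$ such that $x(\omega)$ depends only on $\tau(\omega)$.
\item A \emph{scheduled move} with schedule $0\le\ell_1\le\dots\le\ell_b\le N$ selects a function $x\colon\Omega\to\{0,1\}^b$ such that $x_i(\omega)$ depends only on $\omega_1,\dots,\omega_{\ell_i}$. It is \emph{local} if all $\ell_i$ equal $N$, that is, if $x$ is unrestricted.
\end{itemize}
Moves of the last two kinds are \emph{function moves}. Each leaf $\omega$ has a circuit $P_\omega$ that reads the strings $x(\omega)$ of all function moves and outputs an integer in $[-M,M]$. The \emph{payoff} is $\E[P_\omega]$. Max maximizes it, Min minimizes it, and the \emph{value} is the payoff under optimal play.
\end{definition}

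A game has \emph{width} $B\ge4$ if all string lengths and circuit sizes are at most $B$. Its \emph{shape} lists the moves with their owners and kinds, and names the cut of each message. A \emph{block} is a maximal run of moves with the same owner. Moves with values in an integer interval or a similar set are encoded in binary, and unused codes are mapped to a default value.

\subsection{Replacing Rules by Penalties}

We will repeatedly allow illegal moves and charge their owner for them.

\begin{lemma}\label{lem:penalty}
Consider a game with payoff $F$ whose $i$-th function move ranges over a set $\HH_i$, which may depend on earlier cuts. Suppose that $F$ is also defined for moves from finite sets $\UU_i\supseteq\HH_i$. For $x\in\UU_i$, let $p_i(x)$ depend only on $x$ and on earlier cuts, and assume that
\begin{itemize}
\item $p_i(x)=0$ for all $x\in\HH_i$, and
\item for each $x\in\UU_i$ there is $\hat x\in\HH_i$ such that replacing $x$ by $\hat x$ changes $F$ by at most $p_i(x)$, whatever the other function moves are.
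\end{itemize}
Then the value does not change if we allow all moves from $\UU_i$ and use the payoff
\[
F-\sum_{i\text{ owned by Max}}p_i+\sum_{i\text{ owned by Min}}p_i.
\]
\end{lemma}
\begin{proof}
Max follows an optimal strategy of the original game, pretending that each function move $x$ of Min was $\hat x$. He pays no penalty. Undoing the replacements one at a time lowers $F$ by at most the sum of Min's penalties. So Max secures at least the original value. The argument for Min is symmetric.
\end{proof}

Penalties will be values of subgames played after the original moves. A \emph{test} for a move is a subgame whose payoff is minimized by the owner of that move and maximized by the \emph{opponent}. Different tests use separate moves. Their values therefore add up, however their moves are interleaved.

Let $\dist(x)$ be the minimum of $\Pr[x(\omega)\ne\hat x(\omega)]$ over all legal $\hat x$. A test is \emph{$C$-sound} if its value is $0$ for legal $x$ and at least $\dist(x)/C$ for every $x$. Changing a move on a fraction $\beta$ of the leaves changes the payoff by at most $2M\beta$. By Lemma~\ref{lem:penalty}, we may thus make a move local if we charge its owner $2MC$ times the payoff of a $C$-sound test.

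\section{Shrinking the Width}\label{sec:shrink}

The three transformations in this section preserve the value, run in time polynomial in $2^N$ and $B$, and add at most an absolute constant number of blocks. The new shape depends only on the old shape and on $M$. In Lemmas~\ref{lem:local} and~\ref{lem:compress}, so does the new payoff bound. Other hidden constants may depend on the old shape and on $M$, but never on $N$ or $B$.

\subsection{Localization}

A game of width $B$ is \emph{localized} if all scheduled moves are local and every message has at most $\log B$ bits.

\begin{lemma}\label{lem:local}
A game of width $B$ can be transformed into a localized game of the same height and of width $B^{O(1)}$.
\end{lemma}
\begin{proof}
We give a $16$-sound test for every function move. The tests use only cuts and messages of $O(\log B)$ bits, and have circuits of size $B^{O(1)}$ with bounded outputs. In each test, the opponent moves first and the owner moves last. Making all original function moves local then proves the lemma.

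\paragraph{Fingerprints.}
Let $\F$ be the field of characteristic two with $2B\le|\F|<4B$. For a bit string $u$ and $a\in\F$, put $\fp_a(u)=\sum_iu_ia^i$. Two distinct strings of equal length at most $B$ have different fingerprints for at least half of all $a$. We use the following consequence.
\begin{quote}
$(*)$ If a random string $u$ of fixed length at most $B$ takes no value with probability above $1-\beta$, then there is an $a$ such that $\Pr[\fp_a(u)\ne y]\ge\beta/4$ for all $y\in\F$.
\end{quote}
Indeed, two independent samples differ with probability at least $\beta$. For some $a$, their fingerprints thus differ with probability at least $\beta/2$. In that event, one of the two fingerprints differs from $y$.

\paragraph{Messages.}
Suppose that $x$ should be a message on $\tau$. The opponent sends $a\in\F$ on $\tau$, and the owner replies with $y\in\F$ on $\tau$. The payoff is $[\fp_a(x)\ne y]$. For legal $x$, the value is $0$. Applying $(*)$ below each node of $\tau$ shows that the value is always at least $\dist(x)/4$.

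\paragraph{Scheduled Moves.}
Suppose that $x$ should follow the schedule $\ell_1,\dots,\ell_b$. Set $\ell_0=0$ and $\omega_0=0$. The opponent selects a cut $\sigma$ with horizon $N$ and sends on it a triple $(i,a,g)\in\{0,\dots,b\}\times\F\times\{0,1\}$. The owner replies with $y\in\F$ on $\sigma$. The payoff is
\[
[\fp_a(x_1\dots x_i)\ne y]-2\cdot[g\ne\omega_{\ell_i}].
\]
The second term prevents the opponent from asking for a prefix before it is due. Only the $b$ bits $\omega_{\ell_i}$ are hard-wired into the circuit at $\omega$, so its size does not depend on $N$.

Let $x$ be legal, and condition on a node $v\in\sigma$. If $\ell_i\le|v|$, then $x_1\dots x_i$ is constant below $v$, and the owner makes the first term vanish. If $\ell_i>|v|$, then $\omega_{\ell_i}$ is a fair coin, and the second term contributes $-1$ in expectation. In both cases the conditional payoff is at most $0$. The opponent secures $0$ by sending $i=g=0$, so the value is $0$.

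Now let $x$ be arbitrary. For a node $v$, let $i(v)$ be the largest $i$ with $\ell_i\le|v|$. Call $v$ \emph{settled} if more than $3/4$ of the leaves below $v$ agree on $x_1\dots x_{i(v)}$, and call their common string $\pi(v)$. Every leaf $\omega$ is settled, with $\pi(\omega)=x(\omega)$.

Suppose that $v$ and its child $v'$ are both settled. More than half of the leaves below $v'$ agree with $\pi(v)$, and more than $3/4$ of them agree with $\pi(v')$. Some leaf agrees with both, so $\pi(v)$ is a prefix of $\pi(v')$.

We define a legal move $\hat x$ as follows. If the prefix $v$ of $\omega$ of length $\ell_i$ is settled, put $\hat x_i(\omega)=\pi(v)_i$. Otherwise put $\hat x_i(\omega)=0$. By the previous paragraph, $\hat x(\omega)=x(\omega)$ whenever all prefixes of $\omega$ are settled. Hence $\omega$ has an unsettled prefix with probability at least $\dist(x)$.

The opponent lets $\sigma$ consist of the topmost unsettled nodes and of the leaves without an unsettled prefix. At these leaves he sends $i=g=0$. At an unsettled node $v$ he sends $i(v)$, the correct bit $g$, and the element $a$ given by $(*)$ with $\beta=1/4$. The conditional payoff at $v$ is then at least $1/16$, whatever the reply. So the value is at least $\dist(x)/16$.
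\end{proof}

\subsection{Compression}

\begin{lemma}\label{lem:compress}
A localized game of height $N$ and width $B$ can be transformed into a game of height $N+O(\log B)$ and width $(\log B)^{O(1)}$.
\end{lemma}
\begin{proof}
We first arrange that the payoff depends on only a few bits of the local moves, and then read these bits interactively.

\paragraph{Step 1: Few Probes.}
Encode each circuit $P_\omega$ gate by gate as a 3-CNF formula $\Phi_\omega$. Its variables are the bits of the function moves, the bits of an integer $\lambda\in[-M,M]$, and a string $W$ of $O(B)$ auxiliary bits. We use the same variables for all $\omega$. Given the moves and $\lambda$, some $W$ satisfies $\Phi_\omega$ if and only if $P_\omega$ outputs $\lambda$.

For a triple $\kappa$ of literals, let $Q=-M$ if $\kappa$ is a violated clause of $\Phi_\omega$, and $Q=\lambda$ otherwise. Then $P_\omega=\max_W\max_\lambda\min_\kappa Q$. We append $W$ as a local move of Max and use $\max_\lambda\min_\kappa Q$ as the payoff at $\omega$. This preserves the value.

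Let $K_\omega$ be the string of length $O(B^3)$ that indicates which triples are clauses of $\Phi_\omega$. The \emph{long strings} at $\omega$ are $K_\omega$ and the values of the local moves. The number $Q$ is determined by the messages, $\lambda$, $\kappa$ and a constant number $e$ of \emph{probes}, namely one into $K_\omega$ and three into each local move. Probe $i$ reads a fixed long string at a position $z_i$ that depends on $\kappa$. Since the messages are short, both the positions and $Q$ are computed by circuits of size $(\log B)^{O(1)}$.

\paragraph{Step 2: Reading a Bit.}
Let $h=\lceil\log B\rceil$, and let $d$ be minimal such that every long string has length at most $h^d$. Let $\F$ be the field of characteristic two with $4dh\le|\F|<8dh$. Then $d\log|\F|=O(\log B)$. Fix $A\subseteq\F$ with $|A|=h$. Writing positions in base $h$ and padding with zeros, we regard a long string $u$ as a function $A^d\to\{0,1\}$.

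A \emph{table} is any function $f\colon\F^d\to\F$. The \emph{encoding} of $u$ is the unique polynomial of degree less than $h$ in each variable that extends $u$.

For a table $f$ and $z\in A^d$, consider the following protocol. In round $i=1,\dots,d$, a prover sends a univariate polynomial $g_i$ of degree less than $h$ and then receives a uniform $r_i\in\F$. The protocol accepts if
\[
g_1(z_1)=1,\qquad g_{i+1}(z_{i+1})=g_i(r_i)\ \text{ for all }i<d,\qquad g_d(r_d)=f(r).
\]
Let $\acc(f,z)$ be the maximal acceptance probability.

Suppose that $f$ encodes $u$, and put $g_i^*(t)=f(r_1,\dots,r_{i-1},t,z_{i+1},\dots,z_d)$. If $u(z)=1$, sending the polynomials $g_i^*$ shows $\acc(f,z)=1$. If $u(z)=0$, acceptance requires $g_1\ne g_1^*$. Moreover, $g_i(r_i)\ne g_i^*(r_i)$ forces $g_{i+1}\ne g_{i+1}^*$ for $i<d$, and forces rejection for $i=d$. So in some round, two distinct polynomials $g_i$ and $g_i^*$ must agree at $r_i$. This gives $\acc(f,z)\le dh/|\F|\le1/4$.

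For an arbitrary table $f$, define
\begin{align*}
\bit(f,z)&=\max\bigl(0,\ \min(1,\ 4\acc(f,z)-2)\bigr),\\
\pen(f)&=\max_{z\in A^d}\ \max\bigl(0,\ \min(4\acc(f,z)-1,\ 4-4\acc(f,z))\bigr).
\end{align*}
If $f$ encodes $u$, then $\bit(f,z)=u(z)$ for all $z$, and $\pen(f)=0$. If $\bit(f,z)\notin\{0,1\}$ for some $z$, then $\frac12<\acc(f,z)<\frac34$, and hence $\pen(f)\ge1$.

\paragraph{Step 3: Arbitrary Tables.}
Replace every long string by its encoding, and let $f_i$ be the table read by probe $i$. Write $Q(\beta)$ for the value of $Q$ when the probes return $\beta\in\{0,1\}^e$. As the payoff at $\omega$, we now use
\[
t_\omega=\max_\lambda\ \min_\kappa\ \max_\beta\ \Bigl(Q(\beta)-2M\sum_{i=1}^e\bigl|\beta_i-\bit(f_i,z_i)\bigr|\Bigr),
\]
where $z_i\in A^d$ is again the position of probe $i$. On encodings, a false entry in $\beta$ costs at least as much as it can gain. So the value is unchanged.

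Next, allow the local moves to select arbitrary tables. The table for $K_\omega$ remains fixed. The number $t_\omega$ always lies in a fixed interval of length $M'=2M(e+1)$. Given a move $x$, let $\hat x(\omega)$ encode the string that has the bit $\lfloor\bit(x(\omega),z)\rfloor$ at each position $z$ outside the padding. Since $t_\omega$ depends on tables only through $\bit$, replacing $x$ by $\hat x$ can change $t_\omega$ only where $\pen(x(\omega))\ge1$. Lemma~\ref{lem:penalty} therefore applies with the penalties $M'\cdot\E[\pen(x(\omega))]$. The payoff at $\omega$ becomes
\begin{equation}\label{eq:term}
t_\omega-M'\sum_{\text{tables $f$ of Max}}\pen(f)+M'\sum_{\text{tables $f$ of Min}}\pen(f).
\end{equation}

\paragraph{Step 4: The New Game.}
Extend the tree by $d\log|\F|$ levels, so that its leaves are the pairs $(\omega,r)\in\Omega\times\F^d$. The cuts keep their horizons, so cuts and messages are unaffected. Selecting a table for every $\omega$ is now a local move with values in $\F$.

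Since $|y|=\max(y,-y)$, the expression~\eqref{eq:term} is built from constants, $Q$ and $\acc$ by integer linear combinations, maxima and minima. Its size is constant, and its nesting depth is an absolute constant. We turn it into moves from the outside in.
\begin{itemize}
\item A maximum or minimum becomes a move of Max or Min with all bits scheduled at $N$. It selects $\lambda$, $\kappa$, $\beta$, $z$, or one of two subexpressions.
\item An occurrence of $\acc$ becomes a move of Max that lists $g_1,\dots,g_d$. The bits of $g_i$ are scheduled at $N+(i-1)\log|\F|$.
\item Different summands and alternatives use separate moves, which are played in parallel. A negative coefficient exchanges the owners of all moves in its subexpression.
\end{itemize}
The circuit at $(\omega,r)$ evaluates the expression for the selected values, with each $\acc$ replaced by the indicator of acceptance. It needs the tables only at the point $r$. We hard-wire $r$ and the value at $r$ of the encoding of $K_\omega$. All strings and circuits then have size $(\log B)^{O(1)}$, and the outputs are integers bounded by a constant.

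The new moves are chosen independently for each $\omega$. Those of the first kind do not depend on $r$, and those of the second kind are exactly the prover strategies. By induction on the expression, their value conditioned on $\omega$ equals~\eqref{eq:term}. So the new game has the same value as the old one.
\end{proof}

\subsection{One-Bit Messages}

An MSO formula can pass only boundedly many bits from a node to its descendants. The last transformation meets this restriction at the price of larger payoffs.

\begin{lemma}\label{lem:onebit}
A localized game of width $B$ can be transformed into a localized game of the same height in which every message has one bit. The new width and payoff bound are $B^{O(1)}$.
\end{lemma}
\begin{proof}
It suffices to give a $2$-sound test for a message $x$ on $\tau$ that uses only local moves and one-bit messages. Read $x(\omega)$ as an integer in $[0,B)$. The opponent selects a local move $s\colon\Omega\to\{-1,0,1\}$, and the owner sends $y\in\{-1,1\}$ on $\tau$. The payoff is $s\cdot(x-By)$. After an optimal reply, the payoff conditioned on $v\in\tau$ is
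\[
\E[sx\mid v]-B\cdot\bigl|\E[s\mid v]\bigr|.
\]
If $x$ is constant below $v$, this is at most $0$, with equality for $s=0$.

For general $x$, choose below each $v\in\tau$ a maximal family of disjoint pairs of leaves with different values of $x$. The unpaired leaves below $v$ share one value, so a fraction of at least $\dist(x)$ of all leaves is paired. Let $s$ be $1$ on the leaf with the larger value in each pair, $-1$ on the other leaf, and $0$ elsewhere. Then $\E[s\mid v]=0$ for all $v\in\tau$, and $\E[sx]\ge\dist(x)/2$.
\end{proof}

\section{Hardness on Trees}\label{sec:hard}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Membership of $I$ in $L$ is expressed by $j$ alternating quantifiers over bit strings, followed by a Boolean circuit of size $m^{O(1)}$. This is a branch game of height $0$ and width $m^{O(1)}$, with $M=1$ and value $[I\in L]$.

Apply Lemmas~\ref{lem:local} and~\ref{lem:compress} in turn, $c+2$ times. Then apply Lemmas~\ref{lem:local} and~\ref{lem:onebit} once. In polynomial time, we obtain a game of value $[I\in L]$ and height $N=O(\log m)$. It has only cuts, one-bit messages and local moves. Its shape is independent of $I$ and has $j+O(c)$ blocks. Its width $B$ and its payoff bound $M\ge1$ satisfy
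\[
B,M\le(\log^{(c+2)}m)^{O(1)}.
\]

\paragraph{Construction of the Gadget.}
Let $b_1,\dots,b_s\ge1$ be the lengths of the local moves, in order of play. We build a tree $T_0$, starting from the binary tree of height $N$. Below each leaf $\omega$, we add $s$ \emph{selection levels}. A node on level $i-1$ has $2^{b_i}$ children on level $i$, where $\omega$ itself forms level $0$. The nodes on level $s$ correspond to the tuples $\bar x$ of values of the local moves at $\omega$. We give each of them $2M$ children, called \emph{ports}.

For every vector $\bar y$ of message bits, we introduce a color $C_{\bar y}$. Among the ports below $(\omega,\bar x)$, exactly $M+P_\omega(\bar x,\bar y)$ receive this color. Further colors mark the root, the ports, each selection level, and the nodes within the horizon of each cut move. The number of colors is constant, and $|V(T_0)|\le 2^{N+O(B)}M=m^{O(1)}$.

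\paragraph{Construction of the Formula.}
We represent each move by one vertex set. A cut is represented by itself. A message is represented by the nodes of its cut at which it equals $1$. The $i$-th local move is represented by one node of level $i$ below each $\omega$, which must be a child of the node chosen on level $i-1$. A fixed MSO formula expresses that a set is legal, given the earlier ones. A legal choice exists whenever all earlier sets are legal.

Call a port \emph{good} if its parent is chosen and it has the color $C_{\bar y}$, where $y_i$ indicates whether the port has an ancestor in the $i$-th message. This is also expressed by a fixed MSO formula. If the play has payoff $F$, the fraction of ports that are good is
\[
p_0\Bigl(1+\frac FM\Bigr),\qquad\text{where }p_0=2^{-1-b_1-\dots-b_s}.
\]
Under optimal play, this fraction is $p_1:=p_0(1+1/M)$ if $I\in L$, and $p_0$ otherwise.

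Our min-max expressions have one operator per move. If some set is illegal, we let $\psi$ hold everywhere when the first illegal set belongs to Min, and nowhere when it belongs to Max. Neither player can then profit from an illegal move.

For part~(b), take $T=T_0$ and let $\psi$ define the good ports when all sets are legal. Every inner node of $T_0$ has at least two children, so at least half of the vertices are ports. The two possible values can be computed, and they differ by $g\ge p_0/(2M)$. Thus $1/g\le2^{O(B)}M=o(\log^{(c)}m)$.

\paragraph{Amplification.}
For part~(a), assume $\eta<1$ and put
\[
\gamma=\eta/2,\qquad a=M\lceil\log(2/\gamma^2)\rceil,\qquad J=\lceil1/(\gamma p_1^a)\rceil,\qquad R=aJ.
\]
Since $(1+1/M)^M\ge2$, we have $(p_0/p_1)^a\le\gamma^2/2$.

We stack $R$ layers of copies of $T_0$. The first layer is a single copy. Every port in a layer other than the last receives the root of a new copy as its child. The ports of the last layer are the \emph{exits}. Divide the layers into $J$ groups of $a$ consecutive layers. Two new colors mark the root of the whole tree and the roots of the copies that begin a group. If the tree now has $n_0$ vertices, attach $\lceil n_0/\gamma\rceil$ pendant leaves to each exit. In the resulting tree $T$, the pendant leaves form a fraction of at least $1-\gamma$ of all vertices.

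A set is now legal if its restriction to each copy is legal there, and good ports are defined within each copy. An exit is \emph{winning} if, in some group, all $a$ ports on its branch are good. When all sets are legal, $\psi$ defines the pendant leaves of winning exits. This is a fixed MSO formula, independent of $I$ and $\eta$.

\paragraph{Correctness.}
A uniformly random exit is obtained by choosing a uniformly random port in one layer after another.

If $I\in L$, Max follows his optimal strategy separately in every copy. Against legal play by Min, every copy then has a fraction of at least $p_1$ of good ports. So, conditioned on all earlier layers, the $a$ ports of a group are all good with probability at least $p_1^a$. The exit fails to be winning with probability at most
\[
(1-p_1^a)^J\le e^{-1/\gamma}\le\gamma.
\]
Hence $\val(T)\ge(1-\gamma)^2\ge1-\eta$.

If $I\notin L$, Min ensures in the same way that every copy has a fraction of at most $p_0$ of good ports. A union bound over the groups gives
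\[
\val(T)\le Jp_0^a\le\frac2\gamma\Bigl(\frac{p_0}{p_1}\Bigr)^a\le\gamma\le\eta.
\]

\paragraph{Running Time.}
We have $a=O(M)$ and $p_1\ge2^{-O(B)}$. Therefore
\[
R\le2^{O(BM)}=2^{o(\log^{(c+1)}m)}=o(\log^{(c)}m).
\]
The tree $T$ is constructed in time $m^{O(R)}=m^{o(\log^{(c)}m)}$, as claimed.
\end{proof}

\end{document}
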